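\documentclass[letterpaper,12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Hyp}{Hyp}
\let\P\relax
\newcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\fnorm}[1]{\left\lVert#1\right\rVert_{\mathrm{F}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of the cutoff profile for the\\ balanced generalized Bernoulli--Laplace model}
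\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give an elementary proof of the Gaussian cutoff profile obtained by Goenka and Prodromidis (2026) for the balanced generalized Bernoulli--Laplace model. We cut the time interval in half and condition on the numbers of balls transferred between the urns in each half. The final state is then exactly a sum of independent hypergeometric tables, and the profile follows from Stirling's formula and one variance bound. No diffusion approximation or coupling is needed. The argument uses no spectral conditions until its last step, so it gives the asymptotic total variation distance for every irreducible instance of the model.
\end{abstract}

\section{Introduction}

A sequence of Markov chains has \emph{cutoff} if its distance to equilibrium falls from nearly one to nearly zero during a vanishing fraction of the mixing time. The \emph{limit profile} records the shape of this fall. For the two-urn Bernoulli--Laplace model, cutoff is due to Diaconis and Shahshahani~\cite{DS}, and the profile was found by Olesker-Taylor and Schmid~\cite{OTS} through a diffusion approximation. Goenka, Hermon, and Schmid~\cite{GHS} proved cutoff for a generalization with several urns, and Shen~\cite{Shen} obtained its profile in the mean-field case by representation theory. Goenka and Prodromidis~\cite{GP} then extended the diffusion method to the balanced model under two spectral conditions. The purpose of this paper is to give a short proof of their theorem.

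Let $d \ge 2$ and a probability measure $\mu$ on $S_d$ be fixed. For $n \ge 2$, the model has $n$ balls of each of $d$ colors, placed in $d$ urns that hold $n$ balls apiece. Updates occur at rate $n$. An update draws a uniform ball from every urn and a permutation $\sigma \sim \mu$, all independently, and sends the ball drawn from urn $j$ to urn $\sigma(j)$. The state $X(t)$ is the matrix whose $(i,j)$ entry counts the balls of color $i$ in urn $j$. It lies in the set $\Omega_n$ of nonnegative integer $d \times d$ matrices whose \emph{margins}, that is, row and column sums, all equal $n$.

A single ball has transition kernel
\begin{equation*}
    P_t := e^{t(U-I)}, \qquad \text{where} \quad U_{jk} := \mu(\{\sigma : \sigma(j) = k\}).
\end{equation*}
We assume that the doubly stochastic matrix $U$ is irreducible. The urn chain is then irreducible as well~\cite[Lemma~3.2]{GHS}. We denote its transition kernel by $H_t$ and its stationary distribution by $\pi_n$, and we study
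\begin{equation*}
    d_n(t) := \max_{x \in \Omega_n} \tv\bigl(H_t(x,\cdot), \pi_n\bigr).
\end{equation*}
Implicit constants are allowed to depend on $d$ and $\mu$.

For an eigenvalue $\lambda$ of $U$, let $E_\lambda$ be the projection onto its generalized eigenspace along the other generalized eigenspaces. By the Perron--Frobenius theorem, the eigenvalue $1$ is simple, with $E_1 = \Pi := d^{-1}\one\one^\top$, and
\begin{equation*}
    \gamma := \min_{\lambda \ne 1} (1 - \Re \lambda) > 0.
\end{equation*}
Following~\cite{GP}, call $\lambda$ \emph{slow} if $\Re \lambda = 1 - \gamma$, and put
\begin{equation*}
    K_U(t) := \sum_{\lambda \text{ slow}} e^{it \Im \lambda} E_\lambda,
\end{equation*}
where the sum is over distinct eigenvalues. Let $\fnorm{\cdot}$ be the Frobenius norm and $\Phi$ the standard normal distribution function.

\begin{thm}[Goenka and Prodromidis {\cite[Theorem~1.1]{GP}}]
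\label{thm:main}
    Assume the following.
    \begin{enumerate}
        \item The algebraic and geometric multiplicities of each slow eigenvalue agree.
        \item There is a constant $\kappa_U$ with $\fnorm{K_U(t)} = \kappa_U$ for all $t \in \R$.
    \end{enumerate}
    Then, for each $\theta \in \R$,
    \begin{equation*}
        \lim_{n \to \infty} d_n\left(\frac{\log n}{2\gamma} + \theta\right) = 2\Phi\left(\frac{\kappa_U \sqrt{d}}{2} e^{-\gamma\theta}\right) - 1.
    \end{equation*}
\end{thm}

We deduce Theorem~\ref{thm:main} from a formula that requires neither condition.

\begin{thm}
\label{thm:general}
    Whenever $U$ is irreducible and $t_n \to \infty$, we have
    \begin{equation*}
        d_n(t_n) = 2\Phi\left(\frac{\sqrt{dn}}{2} \fnorm{P_{t_n} - \Pi}\right) - 1 + o(1).
    \end{equation*}
\end{thm}

Under condition~1 and inside the cutoff window, this formula is equivalent to the subsequential limits in~\cite[Lemma~4.3]{GP}. When condition~1 fails, it appears to be new. In that case \cite[Proposition~1.2]{GP} locates the mixing time up to an additive constant.

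\subsection{Examples}

We illustrate Theorem~\ref{thm:general} with one known profile and one that Theorem~\ref{thm:main} does not cover.\vspace{3pt}

\textbf{Two urns.} If $d = 2$ and $\mu$ is concentrated on the transposition, then $\fnorm{P_t - \Pi} = e^{-2t}$. Hence $d_n(\frac14 \log n + \theta) \to 2\Phi(e^{-2\theta}/\sqrt{2}) - 1$. After a change of time scale, this is the profile of~\cite{OTS} for equal urns.\vspace{3pt}

\textbf{A slow Jordan block.} The following chain is taken from~\cite[Section~1.1]{GP}. Fix $k \ge 2$ and index $d = 2^k$ urns by binary strings of length $k$. The permutation $\sigma$ rotates every string one place to the left and then, with probability $1/2$, flips the last bit of every string. Here $U^k = \Pi$, and all entries of $U^{k-1} - \Pi$ equal $\pm 1/d$, so this last matrix has Frobenius norm one. Consequently, as $t \to \infty$,
\begin{equation*}
    \fnorm{P_t - \Pi} = e^{-t} \fnorm{\sum_{j=0}^{k-1} \frac{t^j}{j!}(U^j - \Pi)} \sim \frac{t^{k-1}e^{-t}}{(k-1)!}.
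\end{equation*}
Although condition~1 fails, Theorem~\ref{thm:general} shows that there is a Gaussian profile:
\begin{equation*}
    \lim_{n \to \infty} d_n\left(\tfrac12 \log n + (k-1)\log\log n + \theta\right) = 2\Phi\left(\frac{e^{-\theta}}{2^{k/2}(k-1)!}\right) - 1.
\end{equation*}

\subsection{Proof ideas}

Start the chain at $nI$. Let $A_{ij}$ count the balls that are in urn $i$ at time $0$ and in urn $j$ at time $t/2$. Let $B_{jk}$ count those that are in urn $j$ at time $t/2$ and in urn $k$ at time $t$. Both $A$ and $B$ have the law of $X(t/2)$. Balls that share an urn at time $t/2$ are exchangeable from then on. Therefore, given $A$ and $B$, the state $X(t)$ is a sum of $d$ independent hypergeometric tables, one for each urn. By Stirling's formula, its point probabilities are approximately Gaussian, with the stationary covariance and with center
\begin{equation*}
    \frac{AB}{n} = n\Pi + \frac{(A - n\Pi)(B - n\Pi)}{n}.
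\end{equation*}
The matrices $A$ and $B$ fluctuate on the scale $\sqrt{n}$, but in this product the fluctuation of each is multiplied by a factor $o(1)$ coming from the other. The center is thus $nP_t + o(\sqrt{n})$ with high probability, whatever the distribution of those fluctuations may be. This is why a variance bound is the only estimate on the dynamics that we need.

The proof in~\cite{GP} also uses this variance bound. It then establishes weak convergence to an Ornstein--Uhlenbeck process, treats $\pi_n$ with a combinatorial central limit theorem, and passes from weak convergence to total variation through a recursive coupling adapted from Barbour, Brightwell, and Luczak~\cite{BBL}. One application of Stirling's formula replaces these three steps here, and it gives the upper and lower bounds together. On the other hand, our argument depends on exact exchangeability, which the diffusion method does not.

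Several ingredients come from earlier work. Exchangeability within urns underlies the equivalence of the labeled and balanced models in Nestoridi and White~\cite{NW} and in~\cite[Lemma~1.6]{GHS}. The conditional law of $X(t)$ described above is the classical product of two double cosets of a Young subgroup; see Neretin~\cite{Ner}, and see Diaconis and Simper~\cite{DSi} for the correspondence with tables. The closest probabilistic precedent is the work of Alameda et al.~\cite{ABBHKS} on two urns with order $n$ swaps per step, whose upper bound ends with a discrete normal approximation to the hypergeometric variables in a single step. Conditioning an exchangeable chain on random stochastic matrices is also the basis of the analysis of cut-and-paste chains in~\cite{CL,FP}. Our contribution is the observation that conditioning on two long time intervals reduces the whole profile to a static computation.

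\subsubsection*{Organization}

Section~\ref{sec:dynamics} contains the hypergeometric representation and the variance bound. Section~\ref{sec:local} treats Gaussian approximation of tables and does not involve the chain. Both theorems are proved in Section~\ref{sec:profile}.

\subsubsection*{Statement on AI use}

The argument and the text of this paper were produced by Claude, an AI system.

\section{Dynamics and exchangeability}
\label{sec:dynamics}

\subsection{Basic properties}

Let $\cH$ be the space of real $d \times d$ matrices with zero margins, so that $y\Pi = \Pi y = 0$ for $y \in \cH$. The Jordan decomposition of $U$ gives
\begin{equation}
\label{eq:jordan}
    P_t - \Pi = \sum_{\lambda \ne 1} e^{t(\lambda - 1)} \sum_{j=0}^{d-1} \frac{t^j}{j!} (U - \lambda I)^j E_\lambda,
    \qquad \text{so} \qquad \fnorm{P_t - \Pi} = O(e^{-\gamma t/2}).
\end{equation}

Let $a, b \in \Z_{\ge 0}^d$ both have coordinate sum $N$. Take $N$ balls, $a_i$ of which have color $i$, and distribute them uniformly at random among $d$ boxes, subject to box $k$ receiving $b_k$ balls. Let $T_{ik}$ count the balls of color $i$ in box $k$. The law of $T$ is the \emph{hypergeometric}, or Fisher--Yates, distribution $\Hyp(a,b)$. Counting assignments shows that
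\begin{equation}
\label{eq:hyp}
    \P(T = x) = \frac{\prod_i a_i! \prod_k b_k!}{N! \prod_{i,k} x_{ik}!}
\end{equation}
for every nonnegative integer matrix $x$ with row sums $a$ and column sums $b$.

The stationary distribution is $\pi_n = \Hyp(n\one, n\one)$. To see this, give each urn $n$ slots and put each arriving ball in the slot just vacated. An update then permutes the contents of the slots independently of the current arrangement, so it preserves the uniform law on arrangements.

For $A, B \in \Omega_n$, define a probability measure on $\Omega_n$ by
\begin{equation*}
    Q_{A,B} := \Law(T_1 + \dots + T_d), \qquad T_j \sim \Hyp(Ae_j, B^\top e_j) \text{ independently},
\end{equation*}
where $e_1, \dots, e_d$ is the standard basis of $\R^d$. Thus the margins of $T_j$ are the $j$th column of $A$ and the $j$th row of $B$. The next lemma expresses the transition kernel through these measures. Its second assertion is~\cite[Lemma~2.1]{GP}.

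\begin{lem}
\label{lem:representation}
    For all $A \in \Omega_n$ and $t \ge 0$,
    \begin{equation}
    \label{eq:representation}
        H_t(A, \cdot) = \sum_{B \in \Omega_n} H_t(nI, B)\, Q_{A,B}.
    \end{equation}
    Moreover, $d_n(t) = \tv(H_t(nI, \cdot), \pi_n)$.
\end{lem}

\begin{proof}
    Start the chain at $A$ and label the balls. Let $V_j$ be the set of balls initially in urn $j$, let $\eta_j \colon V_j \to \{1, \dots, d\}$ give their urns at time $t$, and set $F_{jk} := |\eta_j^{-1}(k)|$. The motion of the balls ignores their colors, so recoloring each ball by its initial urn shows that $F \sim H_t(nI, \cdot)$.

    The motion also ignores the labels. Hence the law of $(\eta_1, \dots, \eta_d)$ is invariant under permuting the balls within each $V_j$ separately. These permutations act transitively on the tuples for which $F = B$, so the conditional law given $F = B$ is uniform on such tuples. In other words, the $\eta_j$ are conditionally independent, and $\eta_j$ is uniform among the maps that send $B_{jk}$ balls to urn $k$ for every $k$. Since $V_j$ contains $A_{ij}$ balls of color $i$, its contribution to $X(t)$ has conditional law $\Hyp(Ae_j, B^\top e_j)$. This proves~\eqref{eq:representation}.

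    Letting $t \to \infty$ gives $\pi_n = \sum_B \pi_n(B) Q_{A,B}$. Subtracting this from~\eqref{eq:representation} and using the triangle inequality, we get $\tv(H_t(A, \cdot), \pi_n) \le \tv(H_t(nI, \cdot), \pi_n)$.
\end{proof}

\subsection{Concentration around the mean}

The following bound is known~\cite[Proposition~2.4]{GP}; see also~\cite[Lemma~4.7]{GHS}. We prove it by a standard martingale computation.

\begin{lem}
\label{lem:variance}
    If $X(0) = nI$, then $\E \fnorm{X(t) - nP_t}^2 = O(n)$, uniformly in $t \ge 0$.
\end{lem}

\begin{proof}
    An update that draws colors $c_1, \dots, c_d$ and the permutation $\sigma$ changes the state by
    \begin{equation*}
        J = \sum_{j=1}^d e_{c_j}(e_{\sigma(j)} - e_j)^\top \in \cH.
    \end{equation*}
    Each column of $J$ is a difference of two basis vectors, so $\fnorm{J}^2 \le 2d$. From the state $x$, the mean of $J$ is $x(U - I)/n$, and hence the drift of the chain is $x(U - I)$. It follows that $M(s) := X(s)P_{t-s}$, for $0 \le s \le t$, is a martingale with $M(0) = nP_t$ and $M(t) = X(t)$. Its paths have finite variation, so its quadratic variation is the sum of its squared jumps. Updates occur at rate $n$, and an update at time $s$ changes $M$ by $JP_{t-s} = J(P_{t-s} - \Pi)$. By~\eqref{eq:jordan},
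    \begin{equation*}
        \E \fnorm{X(t) - nP_t}^2 \le 2dn \int_0^t \fnorm{P_{t-s} - \Pi}^2 \dd s = O(n). \qedhere
    \end{equation*}
\end{proof}

\section{Local convergence to a Gaussian}
\label{sec:local}

A real matrix with prescribed margins is determined by its upper left $(d-1) \times (d-1)$ block, which can be chosen freely. We use these $D := (d-1)^2$ entries as coordinates on $\cH$, and $\mathrm{d}y$ denotes Lebesgue measure in these coordinates. The centered Gaussian on $\cH$ whose covariance for the Frobenius inner product is $v$ times the identity has density
\begin{equation*}
    \varphi_v(y) := d^{d-1} (2\pi v)^{-D/2} \exp\bigl(-\fnorm{y}^2/(2v)\bigr).
\end{equation*}
The factor $d^{d-1}$ is the Euclidean volume of the unit coordinate cube. Indeed, the coordinate basis $(e_i - e_d)(e_k - e_d)^\top$, $i, k < d$, has Gram matrix $G \otimes G$, where $G = I + \one\one^\top$ has size $d - 1$ and determinant $d$.

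Let $m_n$ be real matrices with integer margins, and let $Z_n$ be a random integer matrix with values in $m_n + \cH$. We say that $Z_n$, or its law, is \emph{locally Gaussian with center $m_n$ and variance $v$} if
\begin{equation}
\label{eq:local}
    \liminf_{n \to \infty} n^{D/2}\, \P(Z_n = x_n) \ge \varphi_v(y)
\end{equation}
for every $y \in \cH$ and all integer matrices $x_n \in m_n + \cH$ with $(x_n - m_n)/\sqrt{n} \to y$. This property is unaffected if we move $m_n$ by an element of $\cH$ of norm $o(\sqrt{n})$. We ask only for a lower bound because, as in Scheff\'e's lemma, the total mass takes care of the other direction.

\begin{lem}
\label{lem:local}
    Let $Z_n$ and $Z_n'$ be locally Gaussian, with centers $m_n, m_n'$ and variances $v, v'$.
    \begin{enumerate}
        \item[(i)] If $Z_n$ and $Z_n'$ are independent, then $Z_n + Z_n'$ is locally Gaussian with center $m_n + m_n'$ and variance $v + v'$.
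        \item[(ii)] If $v = v'$ and $m_n - m_n' \in \cH$, then
        \begin{equation*}
            \tv\bigl(\Law(Z_n), \Law(Z_n')\bigr) = 2\Phi\left(\frac{\fnorm{m_n - m_n'}}{2\sqrt{vn}}\right) - 1 + o(1).
        \end{equation*}
    \end{enumerate}
\end{lem}

\begin{proof}
    For a real matrix $m$ with integer margins, let $[m]$ be the integer matrix in $m + \cH$ obtained by rounding down the upper left block. Then $\fnorm{[m] - m} = O(1)$. Define
    \begin{equation*}
        f_n(y) := n^{D/2}\, \P\bigl(Z_n = [m_n + \sqrt{n}\, y]\bigr), \qquad y \in \cH,
    \end{equation*}
    and define $f_n'$ from $Z_n'$ and $m_n'$ in the same way. The map $y \mapsto [m_n + \sqrt{n}\, y]$ takes each integer value in $m_n + \cH$ on a cube of measure $n^{-D/2}$. Thus $f_n$ is a probability density, and $\liminf f_n \ge \varphi_v$ pointwise by~\eqref{eq:local}.

    For (i), let $x_n \in m_n + m_n' + \cH$ be integer matrices with $(x_n - m_n - m_n')/\sqrt{n} \to y$. By independence,
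    \begin{equation*}
        n^{D/2}\, \P(Z_n + Z_n' = x_n) = \int_{\cH} f_n(u) \; n^{D/2}\, \P\bigl(Z_n' = x_n - [m_n + \sqrt{n}\, u]\bigr) \dd u.
    \end{equation*}
    By~\eqref{eq:local} and Fatou's lemma, the limit inferior is at least $\int \varphi_v(u) \varphi_{v'}(y - u) \dd u = \varphi_{v+v'}(y)$.

    For (ii), dominated convergence gives $\int |f_n - \varphi_v| = 2\int (\varphi_v - f_n)^+ \to 0$, and likewise for $f_n'$. With $h_n := (m_n - m_n')/\sqrt{n}$, the distance in question therefore equals
    \begin{equation*}
        \frac12 \int_{\cH} |f_n(y - h_n) - f_n'(y)| \dd y = \frac12 \int_{\cH} |\varphi_v(y - h_n) - \varphi_v(y)| \dd y + o(1).
    \end{equation*}
    The difference $\varphi_v(y - h_n) - \varphi_v(y)$ is positive exactly when $y$ is closer to $h_n$ than to $0$. Its integral over that set is $2\Phi(\fnorm{h_n}/(2\sqrt{v})) - 1$, as required.
\end{proof}

We next verify~\eqref{eq:local} for tables with nearly equal margins. This is a classical local limit theorem.

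\begin{lem}
\label{lem:stirling}
    Let $N = \ell n$ for a fixed positive integer $\ell$. Let $a, b \in \Z_{\ge 0}^d$ depend on $n$, have coordinate sum $N$, and have all coordinates equal to $(1 + o(1))N/d$. Then $\Hyp(a,b)$ is locally Gaussian with center $ab^\top/N$ and variance $\ell/d^2$.
\end{lem}

\begin{proof}
    Write $p(z, r) := e^{-z} z^r/r!$. If $z \to \infty$ and $r = z + O(\sqrt{z})$ is an integer, then Stirling's formula and a Taylor expansion give
    \begin{equation}
    \label{eq:poisson}
        p(z, r) \sim (2\pi r)^{-1/2} e^{r - z - r\log(r/z)} \sim (2\pi z)^{-1/2} e^{-(r - z)^2/(2z)}.
    \end{equation}
    Put $m := ab^\top/N$, so that $m_{ik} \sim N/d^2$, and let $x \in m + \cH$ be integer matrices with $(x - m)/\sqrt{n} \to y$. For large $n$ their entries are positive. As $x$ has margins $a$ and $b$, we have $\prod_{i,k} m_{ik}^{x_{ik}} = N^{-N} \prod_i a_i^{a_i} \prod_k b_k^{b_k}$. This lets us rewrite~\eqref{eq:hyp} and apply~\eqref{eq:poisson} to each factor:
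    \begin{equation*}
        \P(T = x) = \frac{p(N,N) \prod_{i,k} p(m_{ik}, x_{ik})}{\prod_i p(a_i, a_i) \prod_k p(b_k, b_k)}
        \sim \frac{(2\pi N)^{-1/2} (2\pi N/d^2)^{-d^2/2}}{(2\pi N/d)^{-d}} \exp\left(-\frac{d^2 \fnorm{y}^2}{2\ell}\right).
    \end{equation*}
    The prefactor on the right is $d^{d-1}(2\pi N/d^2)^{-D/2}$, so the right side equals $n^{-D/2} \varphi_{\ell/d^2}(y)$.
\end{proof}

\section{The cutoff profile}
\label{sec:profile}

We now cut the time interval in half and show that the chain itself is locally Gaussian.

\begin{prop}
\label{prop:chain}
    If $t_n \to \infty$, then $H_{t_n}(nI, \cdot)$ is locally Gaussian with center $nP_{t_n}$ and variance $1/d$.
\end{prop}

\begin{proof}
    Set $s := t_n/2$ and $\nu := H_s(nI, \cdot)$. The Markov property and Lemma~\ref{lem:representation} give
    \begin{equation}
    \label{eq:halves}
        H_{t_n}(nI, \cdot) = \sum_{A, B \in \Omega_n} \nu(A)\, \nu(B)\, Q_{A,B}.
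    \end{equation}
    Let $w := \min\{s, n^{1/8}\}$ and
    \begin{equation*}
        \cG_n := \{A \in \Omega_n : \fnorm{A - nP_s} \le w\sqrt{n}\}.
    \end{equation*}
    Since $w \to \infty$, Lemma~\ref{lem:variance} and Chebyshev's inequality show that $\nu(\cG_n) \to 1$.

    Consider arbitrary sequences $A_n, B_n \in \cG_n$. All their entries are $(1 + o(1))n/d$, because $P_s \to \Pi$. By Lemma~\ref{lem:stirling} with $\ell = 1$ and Lemma~\ref{lem:local}(i), the law $Q_{A_n, B_n}$ is locally Gaussian with variance $d \cdot d^{-2} = 1/d$ and center
    \begin{equation*}
        \frac1n \sum_{j=1}^d A_n e_j e_j^\top B_n = \frac{A_n B_n}{n}.
    \end{equation*}
    Write $A_n = nP_s + \alpha$ and $B_n = nP_s + \beta$, where $\alpha, \beta \in \cH$. As $P_s^2 = P_{t_n}$ and $\alpha\Pi = \Pi\beta = 0$,
    \begin{equation*}
        \frac{A_n B_n}{n} - nP_{t_n} = \alpha(P_s - \Pi) + (P_s - \Pi)\beta + \frac{\alpha\beta}{n}.
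    \end{equation*}
    This matrix lies in $\cH$. Its norm is at most $2s\sqrt{n}\fnorm{P_s - \Pi} + n^{1/4}$, which is $o(\sqrt{n})$ by~\eqref{eq:jordan}. Hence $Q_{A_n, B_n}$ is also locally Gaussian with center $nP_{t_n}$ and variance $1/d$.

    Finally, let $x_n \in nP_{t_n} + \cH$ be integer matrices with $(x_n - nP_{t_n})/\sqrt{n} \to y$. Choose $A_n, B_n \in \cG_n$ to minimize $Q_{A_n, B_n}(x_n)$. Then~\eqref{eq:halves} and the previous paragraph yield
    \begin{equation*}
        \liminf_{n \to \infty} n^{D/2} H_{t_n}(nI, x_n) \ge \liminf_{n \to \infty} \nu(\cG_n)^2\, n^{D/2} Q_{A_n, B_n}(x_n) \ge \varphi_{1/d}(y). \qedhere
    \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
    By Lemma~\ref{lem:representation}, $d_n(t_n)$ is the distance between $H_{t_n}(nI, \cdot)$ and $\pi_n = \Hyp(n\one, n\one)$. Proposition~\ref{prop:chain} and Lemma~\ref{lem:stirling} with $\ell = d$ show that both laws are locally Gaussian with variance $1/d$. Their centers are $nP_{t_n}$ and $n\Pi$, which differ by an element of $\cH$. The formula now follows from Lemma~\ref{lem:local}(ii).
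\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Condition~1 says that $(U - \lambda I)E_\lambda = 0$ for every slow $\lambda$, so~\eqref{eq:jordan} becomes $P_t - \Pi = e^{-\gamma t}(K_U(t) + o(1))$ as $t \to \infty$. For $t_n = (\log n)/(2\gamma) + \theta$, condition~2 then gives
    \begin{equation*}
        \sqrt{n}\, \fnorm{P_{t_n} - \Pi} \to \kappa_U e^{-\gamma\theta}.
    \end{equation*}
    Inserting this limit into Theorem~\ref{thm:general} completes the proof.
\end{proof}

\end{document}
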